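\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newtheorem*{known}{Theorem}
\newcommand{\lss}{\lessapprox}
\newcommand{\tO}{\widetilde O}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ff}{\mathbf{f}}
\DeclareMathOperator{\wce}{wce}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Minimal Green energy and optimal integration]{Minimal Green Energy and Optimal\\ Numerical Integration on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Green energy, Thomson problem, QMC designs, Wasserstein distance.}
\subjclass[2020]{31C20, 41A55, 52C35, 65D32.}

\begin{abstract}
Let $x_1,\dots,x_N$ minimize the Green (logarithmic) energy on $\mathbb{S}^2$. We prove that
$$\left|\frac1N\sum_{k=1}^N f(x_k)-\int_{\mathbb{S}^2}f\,dx\right|\lesssim_\sigma N^{-\sigma/2}\|f\|_{H^\sigma}\qquad\text{for all }1<\sigma<3,$$
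a rate that no $N$-point rule can improve. For minimizers of the Riesz $s$-energy, $0<s<2$, we obtain the same bound for $1<\sigma<3-s$; for Thomson's problem this is $1<\sigma<2$. These are the ranges that Brauchart, Saff, Sloan \& Womersley conjectured for the logarithmic and the Coulomb energy. The proof starts from the recently constructed sharp Fourier bounds for the triangular lattice and compares a minimizer with configurations in which one row of points has slid past the next. We also find the exact asymptotics of the Wasserstein distance $W_2$ between Green minimizers and the uniform measure.
\end{abstract}

\maketitle

\section{Introduction}
In 1904 Thomson \cite{thomson} raised the question of where $N$ electrons on $\mathbb{S}^2$ come to rest. This is the case $s=1$ of the problem of minimizing
$$E_s=\sum_{k\neq \ell}\frac{1}{|x_k-x_\ell|^s},\qquad\text{with}\qquad E_0=\sum_{k\ne \ell}\log\frac1{|x_k-x_\ell|}.$$
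Up to normalization, $E_0$ is the Green energy of the sphere \cite{bcc}. It is the subject of Smale's seventh problem \cite{smale}. A main reason for studying these energies is the hope that their minimizers approximate the normalized area measure $dx$ very well.

Steinerberger \cite{stein} showed that the Green energy of a compact manifold controls the Wasserstein distance $W_2$ to $dx$. For minimizers this gives the optimal rate $N^{-1/d}$ in dimension $d\ge3$, and $\sqrt{\log N/N}$ on surfaces. The same rates follow for the integration of Lipschitz functions. No $N$ points are closer to $dx$ than a multiple of $N^{-1/d}$, so any further regularity has to be detected with smoother functions. For $\sigma>1$ and $X=\{x_1,\dots,x_N\}\subset\mathbb{S}^2$ one considers the worst-case error
$$\wce(X,H^\sigma)=\sup_{\|f\|_{H^\sigma}\le1}\left|\frac1N\sum_{k=1}^Nf(x_k)-\int_{\mathbb{S}^2} f\,dx\right|.$$
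It is always $\gtrsim N^{-\sigma/2}$ \cite{hs}. Brauchart, Saff, Sloan \& Womersley \cite{bssw} define the \emph{strength} of a sequence of configurations as the supremum of those $\sigma$ for which this rate is attained. On the basis of computations they conjectured that
$$\text{minimizers of }E_0\text{ have strength }3,\qquad\text{minimizers of }E_1\text{ have strength }2.$$
The first value is surprising. The energy $E_0$ lives at the scale $\dot H^{-1}$, two full derivatives away from the conjecture. To our knowledge, it was not known that either sequence attains the optimal rate for a single $\sigma>1$; see \cite{dm} for a discussion of the known cases.

\section{Main Result}
\subsection{Main Result.} We prove that the optimal rate holds in the entire conjectured range.

\begin{theorem}\label{t1}
Let $X\subset\mathbb{S}^2$ be a set of $N$ points minimizing the Green energy $E_0$. Then
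$$\wce(X,H^\sigma)\lesssim_\sigma N^{-\sigma/2}\qquad\text{for all }1<\sigma<3.$$
\end{theorem}

In particular, smooth functions are integrated with error $N^{-3/2+o(1)}$. The two conjectured values turn out to be instances of one formula.

\begin{theorem}\label{t2}
Let $0<s<2$ and let $X\subset\mathbb{S}^2$ be a set of $N$ points minimizing $E_s$. Then
$$\wce(X,H^\sigma)\lesssim_{s,\sigma}N^{-\sigma/2}\qquad\text{for all }1<\sigma<3-s.$$
\end{theorem}

Thus the strength is at least $3-s$. We do not prove the other half of the conjecture, that the rate fails for $\sigma>3-s$. We also do not treat the sum of distances ($s=-1$), for which \cite{bssw} predicts strength $4$.

Here is the reason for the exponent. Rescale the sphere to have area $N$. A minimizer is a slightly strained triangular lattice away from about $\sqrt N$ defects. Cut it along a row and slide one side by one lattice step. The energy changes by the shear stress summed along the cut, plus the cost of two dislocations, which is only logarithmic. A cut can have length $\sqrt N$, so minimality forces the average shear stress to be of order $N^{-1/2}$. The electrostatic potential acts as a pressure that balances the stress, so on average it is equally small. For $s=0$, dividing by $N$ gives $N^{-3/2}$.

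\subsection{Related results.} We use one deep input. Let $\Lambda$ be the triangular lattice of covolume one, $G_\tau(x)=e^{-\pi\tau|x|^2}$ and $\Theta_\tau=\sum_{p\in\Lambda\setminus\{0\}}G_\tau(p)$.

\begin{known}[{OpenAI \cite[Lemma 6.2 and (6.5)]{openai}; see also \cite{fp}}]
For every $\tau>0$ there is a real radial Schwartz function $f_\tau$ on $\R^2$ with
$$f_\tau\le G_\tau,\qquad \widehat{f_\tau}\ge0,\qquad\widehat{f_\tau}(0)-f_\tau(0)=\Theta_\tau.$$
\end{known}

This computer-assisted result proves the planar universal optimality conjectured by Cohn \& Kumar \cite{ck}. We need nothing about $f_\tau$ beyond these three properties. Together with \cite{bs} it identifies the linear term in the minimal value of $E_0$. Kabra et al.\ \cite{kabra} construct configurations with a sublinear energy gap. Appendix B of \cite{abr} uses the functions $f_\tau$ to bound the number of non-hexagonal Voronoi cells. Our Proposition \ref{p1} is a result of this kind, with the precision $N^{1/2+o(1)}$ that we need.

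Marzo \& Mas \cite{mm} obtained the sharp Sobolev discrepancy of minimizers at the scale $H^{1-s/2}$ of the energy, which lies below the range considered here. For minimizers of the planar Coulomb gas, Lebl\'e \& Serfaty \cite{ls} determined smooth averages up to $o(1/N)$ by transporting the points along a vector field. Our Lemma \ref{lcomm} and the first variation in \S\ref{sfinal} follow their philosophy. Optimal rates for all $\sigma$ are known for spherical designs \cite{brv,bssw}, and the zeros of random elliptic polynomials have strength $3$ on average \cite{dm}.

Several other ideas are borrowed. The decomposition into Gaussians is used as in \cite{ps}. Steep Gaussians are compared with circle packings in \cite{fp}. Resumming long bonds in terms of short ones goes back to Theil \cite{theil}. Lemma \ref{lcontrol}(iii) is a simple relative of the rigidity estimates for crystals with dislocations in \cite{msz,ll}. The cut is Volterra's classical construction. The main new step is Proposition \ref{p2}, which turns it into a bound on the stress of an exact minimizer.

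\subsection{An Application: Optimal Quantization.} The structure found along the way gives the sharp form, on $\mathbb{S}^2$, of the Wasserstein bound of \cite{stein} for minimizers.

\begin{corollary}
Minimizers of the Green energy on the unit sphere satisfy
$$\lim_{N\to\infty}N\cdot W_2\left(\frac1N\sum_{k=1}^N\delta_{x_k},dx\right)^2=\frac{10\pi}{9\sqrt3}.$$
\end{corollary}

By Fejes T\'oth's theorem on sums of moments \cite{ft}, no sequence of $N$-point sets has a smaller lower limit.

\section{Proofs}
\subsection{Notation.} We prove both theorems at once. Fix $0\le s<2$ and put $\alpha=1-s/2\in(0,1]$. We rescale to the sphere $M\subset\R^3$ of area $N$ and radius $R=\sqrt{N/4\pi}$. From now on $dx$ is its area measure. Distances are Euclidean, and vector fields on $M$ are regarded as $\R^3$-valued. All configurations have $N$ points and are \emph{separated}: their mutual distances are $\gtrsim 1$. For minimizers this is proved in \cite{rsz} ($s=0$) and \cite{ds} ($0<s<2$).

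Fix a small $\varepsilon>0$, let $N$ be large and put $L=N^\varepsilon$. Implicit constants may depend on $s$ and $\varepsilon$. We write
$$A\lss B\quad\text{or}\quad A=\tO(B)\qquad\text{if}\quad|A|\lesssim L^CB,$$
where the exponent $C$ depends only on $s$. A quantity is \emph{negligible} if it is $O(N^{-100})$.

For a configuration $X$ let $\nu=\nu_X=\sum_{x\in X}\delta_x-dx$. Let $\nu_n$ be its projection onto the spherical harmonics of degree $n$, and let $P_\lambda$ be the projection onto degrees $1\le n\le\lambda R$. Then
\begin{equation}\label{wce}
N^\sigma\wce(X,H^\sigma)^2\asymp\frac1N\sum_{n\ge1}(n/R)^{-2\sigma}\|\nu_n\|_2^2.
\end{equation}
We call $\varphi$ \emph{slowly varying} if $|\nabla^j\varphi|\lesssim_jN^{10}L^{-2j}$ for all $j$. In that case replacing $\nu$ by $P_{1/L}\nu$ changes $\langle\nu,\varphi\rangle$ by a negligible amount.

\subsubsection*{The energy.} Put
$$D_\tau=\sum_{x\ne y}G_\tau(x-y)-N\Theta_\tau,\qquad I_\tau=\langle\nu,G_\tau*\nu\rangle .$$
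Since $\int_MG_\tau(x-y)\,dy=(1-e^{-\tau N})/\tau$, Poisson summation gives
\begin{equation}\label{DI}
I_\tau=D_\tau+N\tau^{-1}\big(e^{-\tau N}+\Theta_{1/\tau}\big).
\end{equation}
The kernel $G_\tau$ is positive definite. Its multiplier on degree $n\geq1$ is $\gtrsim1/\tau$ if $\tau\ge C(n/R)^2$, because the Legendre polynomials satisfy $1-\mathsf P_n(\cos\vartheta)\lesssim n^2\vartheta^2$. Thus
\begin{equation}\label{mult}
\|P_\lambda\nu\|_2^2\lesssim\tau I_\tau\qquad\text{for }\tau\ge C\lambda^2.
\end{equation}
With $d\mu=\tau^{s/2-1}d\tau$ and $\tau_0=L^{-4}$, the functional
$$\cE(X)=\int_0^{\tau_0}I_\tau\,d\mu+\int_{\tau_0}^\infty D_\tau\,d\mu$$
is a positive multiple of $E_s$ plus a constant depending on $N$.

\subsubsection*{Lattice patches.} Let $a=(2/\sqrt3)^{1/2}$ be the minimal distance of $\Lambda$. The \emph{neighbors} of $x\in X$ are the other points within $1.4a$ of $x$. If there are six of them, let $\delta(x)$ be the least number such that they lie within $\delta(x)$ of the vertices of a regular hexagon with center $x$ and circumradius $a$ in the tangent plane. Put $\delta(x)=1$ if this number exceeds $1$ or if there are not six neighbors.

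Suppose $\delta\le\delta_*$ on $B(x,2r)$ and $r^C(\delta_*+1/R)$ is small. Attaching one triangle at a time, we can label $X\cap B(x,r)$ by points of $\Lambda$. It then lies within $O(r^C(\delta_*+1/R))$ of a congruent copy of the corresponding part of $\Lambda$.

A \emph{site function} of range $r$ is a function $F$ of points $x_p\in\R^3$, indexed by the $p\in\Lambda$ at most $r$ steps from $0$. We require it to be invariant under isometries of $\R^3$ and under relabelling by the twelve symmetries of $\Lambda$. We write $F(x)$ for its value on the patch around $x$ and put
$$F^\bullet=\frac{d}{dq}F\big(\sqrt{1+q}\,\Lambda\big)\Big|_{q=0},\qquad q_{yz}=\frac{|y-z|^2}{a^2}-1\quad\text{for an edge }yz.$$

\begin{lemma}\label{llin}
Suppose the derivatives of $F$ of order at most two are bounded by $K$ near $\Lambda$. There is a site function $\ell_F=\sum c_{yz}q_{yz}$ with $c_{yz}=O(r^CK)$ such that $F-\ell_F$ has vanishing gradient at $\Lambda$. If $\ell_F(x)$ is summed over a labelled region, every edge at distance $\geq Cr$ from its boundary receives the total coefficient $F^\bullet/3$.
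\end{lemma}
\begin{proof}
The normal components of the gradient vanish by reflection. A displacement in the plane is determined by the variations of the $q_{yz}$ up to an infinitesimal rigid motion, with constant $r^C$. Hence $dF$ is a combination of the $dq_{yz}$ with coefficients of the stated size. We average these over the symmetries. Testing with a dilation gives $\sum c_{yz}=F^\bullet$, and the three families of parallel edges contribute equally.
\end{proof}

\subsubsection*{Short and long range.} For a constant $\kappa$ let
$$g=\int_{\tau_0}^\infty G_\tau\,d\mu-\kappa G_{\tau_0},\qquad k=\int_0^{\tau_0}(G_\tau-1)\,d\mu+\kappa G_{\tau_0},$$
where $g$ is cut off smoothly at distance $L^3$. Let $F(x)=\sum_{y\ne x}g(x-y)$, a site function of range $2L^3$. The site function associated in this way with $G_{\tau_0}$ has derivative $-1/\tau_0$ under dilation, up to a negligible error. We can therefore choose $\kappa\lss1$ so that $F^\bullet=0$. Up to an error that is negligible together with its gradient,
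\begin{equation}\label{split}
\cE(X)=U(X)+B(\nu),\qquad U(X)=\sum_{x\in X}(F(x)-F(\Lambda)),\qquad B(\nu)=\langle\nu,k*\nu\rangle.
\end{equation}
Group together the $\tau\asymp r^{-2}$, and put all $\tau\le R^{-2}$ into the last group. Up to a constant, this writes $k$ as a sum of kernels $k_r$ over dyadic $r\in[L^2,R]$, with
\begin{equation}\label{kr}
|\nabla^jk_r(z)|\lesssim_j L^C r^{-s-j}(1+|z|/r)^{-10}\qquad(|z|\le4R).
\end{equation}

\subsection{Minimizers are almost triangular.}
\begin{proposition}\label{p1}
Every minimizer satisfies
$$\sum_{x\in X}\delta(x)^2\lss R,\qquad\sum_{1\le n\le R/L}(n/R)^{-2\alpha}\|\nu_n\|_2^2\lss R,$$
and $\|P_\lambda\nu\|_2^2\lesssim L^CR+Ne^{-c/\lambda^2}$ for $1/L\le\lambda\le1$.
\end{proposition}

The proof consists of two lower bounds and a construction.

\begin{lemma}\label{llp}
For every separated configuration and $\tau_0\le\tau\le L$ we have $D_\tau\ge-\tO(R)$.
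\end{lemma}
\begin{proof}
Let $\phi$ be smooth, radial, positive definite and supported in the unit disk, with $0\le\phi\le1=\phi(0)$. Put $f=f_\tau\,\phi(\cdot/\sqrt R)$. Then $f\le G_\tau$, $\widehat f\ge0$ and $f(0)=f_\tau(0)$. From $|f_\tau|\le2G_\tau-f_\tau$ we get $\|f\|_1\le2/\tau$. Moreover,
$$\int f\ge\widehat{f_\tau}(0)-\int G_\tau\cdot\big(1-\phi(\cdot/\sqrt R)\big)\ge\widehat{f_\tau}(0)-\tO(1/R).$$
Let $A(t)=\int_\R f(\sqrt{t^2+y^2})\,dy$ and $p(t)=2R\sin(t/2R)$. Abel inversion recovers $f$, and we define a kernel $f_M$ on $M$, as a function of the geodesic distance $d$, by the analogous formula:
$$f(d)=-\frac1\pi\int_d^\infty\frac{A'(t)\,dt}{\sqrt{t^2-d^2}},\qquad f_M(d)=-\frac1\pi\int_d^\infty\frac{A'(t)\,dt}{\sqrt{p(t)^2-p(d)^2}}.$$
Both vanish for $d\ge\sqrt R$. The area element of $M$ is $2\pi p\,dp$, and the Mehler--Dirichlet formula reads
$$\mathsf P_n(\cos(d/R))=\frac2\pi\int_0^d\frac{\cos((n+\frac12)t/R)}{\sqrt{p(d)^2-p(t)^2}}\,dt.$$
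Hence the multiplier of $f_M$ on degree $n$ is $\int_\R A(t)\cos((n+\frac12)t/R)\,dt$. This is the value of $\widehat f$ at radius $(n+\frac12)/2\pi R$. So $f_M$ is positive definite, and $\int_Mf_M=\int f+\tO(1/R)$.

The quotient $m(t,d)=\sqrt{(t^2-d^2)/(p(t)^2-p(d)^2)}$ is an analytic function of $t^2/R^2$ and $d^2/R^2$. Thus $m(t,d)=m(d,d)+(t^2-d^2)m_1$ with $|m_1|+t|\partial_tm_1|\lesssim R^{-2}$. Integration by parts gives
$$|f_M(d)-m(d,d)f(d)|\lesssim R^{-2}\int_d^\infty\frac{|A(t)|\,t\,dt}{\sqrt{t^2-d^2}}\lesssim R^{-2}\|f\|_1.$$
Since $m(d,d)=1+O(d^2/R^2)$ and $p(d)\le d$, it follows that $f_M(d)\le G_\tau(p(d))+\tO(R^{-2})$. There are $O(NR)$ pairs with $d\le\sqrt R$. Therefore
$$\sum_{x\ne y}G_\tau(x-y)\ge\sum_{x\neq y}f_M-\tO(R)\ge N\Big(\int_Mf_M-f_M(0)\Big)-\tO(R)\ge N\Theta_\tau-\tO(R).\qedhere$$
\end{proof}

\begin{lemma}\label{lsteep}
If $\beta=\pi a^2\tau$ lies in $[\log L,2\log L]$, then every separated configuration satisfies $e^\beta D_\tau\ge c\sum_x\delta(x)^2-\tO(R)$.
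\end{lemma}
\begin{proof}
Let $\eta>0$ be a small constant. Split $e^\beta\sum_{y\ne x}G_\tau(x-y)=F_1(x)+F_2(x)$, where $F_1$ is the contribution of the neighbors. Then $F_1(\Lambda)=6$.

In $F_2(\Lambda)$, distances beyond a constant $r_0(\varepsilon)$ are negligible. The remaining terms and their first two derivatives are $o(1)$ near $\Lambda$, since $\beta\to\infty$. Apply Lemma \ref{llin} at those $x$ for which $\delta$ is below a small constant on $B(x,Cr_0)$. At the other $O(\sum\delta^2)$ sites use $F_2(x)\ge0$. This gives a number $\gamma=o(1)$ with
\begin{equation}\label{tail}
\sum_x(F_2(x)-F_2(\Lambda))\ge\gamma\sum_{\delta(x)\le\eta}\ \sum_{y\sim x}q_{xy}-o(1)\sum_x\delta(x)^2-O(1),
\end{equation}
where $y\sim x$ means that $y$ is a neighbor of $x$. Let $A(x)$ be the area of the Voronoi cell of $x$ and set
$$Q(x)=F_1(x)-6+6(\beta-\gamma)(A(x)-1)+\gamma\,1_{\delta(x)\le\eta}\sum_{y\sim x}q_{xy}.$$
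As $\sum(A(x)-1)=0$, it suffices by \eqref{tail} to prove $\sum Q\ge c\sum\delta^2-\tO(R)$.

Suppose $\delta(x)\le\eta$. Then
$$Q(x)=\sum_{y\sim x}\big(e^{-\beta q_{xy}}-1+\beta q_{xy}\big)+6(\beta-\gamma)\Big(A(x)-1-\frac16\sum_{y\sim x}q_{xy}\Big).$$
In the plane, six neighbors at distance $a$ with consecutive angles $\vartheta_i$ give $A=\frac{a^2}4\sum\tan(\vartheta_i/2)$. This has a nondegenerate minimum $1$ at equal angles. By Taylor's formula, the last bracket is therefore at least $c\delta(x)^2-C\sum q_{xy}^2-C/R$. Also $e^{-\beta q}-1+\beta q\gtrsim\beta q^2/\eta$ for $|q|\lesssim\eta$, with an absolute constant. If $\eta$ is small, we obtain
$$Q(x)\ge c\delta(x)^2+\frac12\sum_{y\sim x}\big(e^{-\beta q_{xy}}-1+\beta q_{xy}\big)-\frac{C\beta}R.$$

Call a point \emph{crowded} if it has a neighbor closer than $(1-\eta')a$. In a planar set with minimal distance $a$, every Voronoi cell has area at least $1$, with equality only for the regular hexagon of inradius $a/2$ \cite{ft}. By compactness we can choose $\eta'>0$ so that $A(x)\ge1+\eta'$ whenever $\delta(x)>\eta$ and no point within $3a$ of $x$ is crowded. Such $x$ have $Q(x)\gtrsim\beta$. Every point has $Q\ge-C\beta$, while a crowded point has $Q\gtrsim e^{\eta'\beta}$. So each crowded point pays for the boundedly many points within $3a$ of it. Summing proves the claim.
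\end{proof}

\begin{lemma}\label{lupper}
There is a separated configuration $Y$ with $\cE(Y)\le\tO(R)$.
\end{lemma}
\begin{proof}
\emph{Step 1: points on parallels.} Consider the parallels at geodesic distance $j/a$ from the north pole, and let $l_j$ be their lengths. Discard those in two polar caps of large constant radius. Choose indices $j_1<j_2<\dots$, including the first and the last remaining parallel, so that $w_k=j_{k+1}-j_k$ is odd and comparable to $\eta\sqrt{l_{j_k}}$. Here $\eta$ is a small constant.

The $k$-th \emph{zone} consists of the parallels whose index is closest to $j_k$. Each of them will carry $n_k$ points. Choose $n_1,n_2,\dots$ successively so that the number of points in the first $k$ zones differs by $O(w_k)$ from the area of the strips of width $1/a$ around their parallels. Then $n_k=l_{j_k}/a+O(w_k)$.

For $j=j_k+tw_k$, $0\le t\le1$, place points at the longitudes $\phi$ where
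$$(-1)^j\psi_j(\phi)>0,\qquad\psi_j(\phi)=(1-t)e^{in_k\phi}+te^{in_{k+1}\phi}.$$
Since $w_k$ is odd, $|\psi_j|\ge|1-2t|\ge1/w_k$. The argument of $\psi_j$ differs by at most $\pi/2$ from $n_k\phi$ if $t<1/2$, and from $n_{k+1}\phi$ otherwise. Its derivative with respect to arc length is $\frac{2\pi}a(1+O(\eta^2/(w_k|\psi_j|)))$. So we get the intended number of points, and they are separated. The remaining $O(1)$ points go into the caps. Call the result $Y_0$.

Because $|\psi_{j+1}-\psi_j|\le2/w_k$, a point of the $j$-th parallel has $\delta\lesssim1/(w_k|\psi_j|)$. The mean of $|\psi_j|^{-2}$ over the parallel is at most $1/|1-2t|$, and $|\psi_j|$ changes by a bounded factor between consecutive points. Hence the $k$-th block of parallels contributes $O(w_k\log N)$ to $\sum\delta^2$, and $\sum_{Y_0}\delta^2\lesssim R\log N$.

The number of points north of the $j$-th parallel differs from the corresponding area by $O(l_j)$. On each parallel the points are within $O(1)$ of equal spacing. Thus $M$ can be partitioned into sets of area $1$, each within bounded distance of its own point of $Y_0$.

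Write $\nu^0=\nu_{Y_0}$ and take $\tau=CL^{-2}$. Near a patch with $\delta\le\delta_*$ small, Poisson summation gives $G_\tau*\nu^0\lss\delta_*+1/R$. Elsewhere $G_\tau*\nu^0\lss1$. So $\|G_\tau*\nu^0\|_2^2\lss R$, and hence $\|P_{1/L}\nu^0\|_2^2\lss R$.

\emph{Step 2: correcting the density.} Let $K$ be convolution with $G_{\tau_0}$, normalized so that $K1=1$. Put $\varrho=K\nu^0$ and $J=\nabla\Delta^{-1}\varrho$. The $j$-th derivatives of the kernel of $\Delta^{-1}K$ are $O((L^2+|x-y|)^{-j})$ for $j\geq 1$. Using the partition from Step 1, we get
$$|J|\lesssim\log N,\qquad|\nabla^jJ|\lesssim L^{-2j}\quad(j\ge1).$$
In particular $\varrho=O(L^{-2})$. Following Moser \cite{moser}, let $\Phi$ be the time-one map of $v_t=J/(1+(1-t)\varrho)$. It sends $(1+\varrho)dx$ to $dx$. Put $Y=\Phi(Y_0)$.

The map $\Phi$ is slowly varying, moves points by $O(\log N)$, and distorts lengths by a factor $1+o(1)$. Each fixed Sobolev norm of $\varrho$ and of $\nabla J$ is $\lss\sqrt R$. By the local Sobolev inequality,
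$$\sum_{y\in Y_0}\sup_t\sup_{B(y,L)}|\nabla v_t|^2\lss R.$$
Therefore $\sum_Y\delta^2\lss R$. Lemma \ref{llin} and $F^\bullet=0$ now give $U(Y)\lss R$.

For slowly varying $\varphi$ we have, up to a negligible error,
$$\langle\nu_Y,\varphi\rangle=\langle\nu^0,(1-K)(\varphi\circ\Phi)\rangle\lss\sqrt R\,\|\nabla\varphi\|_2.$$
Take $\varphi=k'*\nu_Y$, where $k'$ is $G_{\tau_0}$ or $k-\kappa G_{\tau_0}$. By \eqref{kr}, $\|\Delta k'\|_{L^1(M)}\lss1$. So the multipliers of $k'$, which are nonnegative, are $\lss(R/n)^2$. This gives $\|\nabla\varphi\|_2^2\lss\langle\nu_Y,\varphi\rangle$, hence $\langle\nu_Y,\varphi\rangle\lss R$. Thus $B(\nu_Y)\lss R$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p1}]
A minimizer has $\cE\le\tO(R)$. We know that $I_\tau\ge0$, that Lemma \ref{llp} holds for $\tau_0\le\tau\le L$, and that $D_\tau\ge-N\Theta_\tau$ for $\tau>L$. So the integral over any subinterval in the definition of $\cE$ is at most $\tO(R)$. The interval in Lemma \ref{lsteep} gives the first claim. By \eqref{DI}, $\int_0^{CL^{-2}}I_\tau\,d\mu\lss R$, and the lower bound on the multipliers gives the second claim. The third follows from \eqref{DI} and \eqref{mult} by averaging over $[C\lambda^2,2C\lambda^2]$.
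\end{proof}

\subsection{A control function.} From now on $X$ is a minimizer. For dyadic $r\in[L^2,R]$ put
$$V_r=r^\alpha|P_{1/r}\nu|+r^{\alpha-1}\big|\nabla\Delta^{-1}(P_{1/L}-P_{1/r})\nu\big|.$$
Since $\alpha\le1$, Proposition \ref{p1} gives $\|V_r\|_2^2\lss R$. For slowly varying $\varphi$, integration by parts gives
\begin{equation}\label{test}
|\langle\nu,\varphi\rangle|\le r^{-\alpha}\int V_r\,(|\varphi|+r|\nabla\varphi|)+\text{negligible}.
\end{equation}
Cover $M$ by boundedly many caps of radius $R/10$. On the concentric caps of radius $R$ we use stereographic coordinates $z\in\mathbb{C}$. The area element is $\omega\,dz_1dz_2$, with $\omega\asymp1$ and $|\nabla^j\omega|\lesssim R^{-j}$. The next lemma collects all errors in one function. Part (iii) says that the orientation of the crystal is a function of small variation plus an error that is small in $L^2$.

\begin{lemma}\label{lcontrol}
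There is $e:M\to[1/R,\infty)$ with $\int e\lss R$ and the following properties.
\begin{enumerate}
\item[(i)] $e(x)\lesssim(1+|x-y|)^2e(y)$ and $\int e(y)(1+|x-y|)^{-2}dy\lss e(x)$.
\item[(ii)] $\delta(x)^2\le e(x)$ on $X$, and $\int V_r(y)^2(1+|x-y|)^{-2}dy\le e(x)$ for all $r$.
\item[(iii)] In each chart there is a function $Z$ such that, on the cap of radius $R/3$, we have $|\nabla Z|\lesssim e$ and $|\hat b^{-6}-Z(x)|\lesssim\sqrt{e(x)}$. Here $x$ is any site at which $e$ is below a small constant, and $\hat b\in\mathbb{C}$ is the coordinate vector of any edge at $x$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call a triangle of mutual neighbors regular if the maximum $\delta_*$ of $\delta$ within distance $10a$ is below a small constant. Map it affinely, preserving orientation, onto a triangle of the unit triangular lattice. The map is $z\mapsto Az+A'\bar z+\text{const}$, and $(A,A')$ is determined up to a common sixth root of unity. Both $A'$ and $A^6-\hat b^{-6}$ are $O(\delta_*+1/R)$ for each side $\hat b$.

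Let $\chi$ be a smooth cutoff in the chart, equal to $1$ on the cap of radius $R/2$. Put
$$Z_0=\chi A^6,\qquad Z_1=6\chi A^5A'$$
on regular triangles, and $Z_0=Z_1=0$ elsewhere. These functions are well defined, and $\|Z_1\|_2^2\lss R$.

On two adjacent regular triangles the affine maps can be chosen to fit together. Then $\bar\partial A=\partial A'$ as distributions. The jumps across the common edge satisfy
$$[A^6]=6A^5[A]+O(\delta_*^2+R^{-2}),\qquad[A^5A']=A^5[A']+O(\delta_*^2+R^{-2}).$$
There are $\tO(R)$ edges with a regular triangle on only one side, and $\|\nabla\chi\|_1\lesssim R$. So $\mathfrak m=\bar\partial Z_0-\partial Z_1$ is a measure of total variation $\lss R$. For a bump function $\phi$ of integral one at unit scale,
$$\phi*Z_0=Z+\phi*\mathcal SZ_1,\qquad Z=\frac1{\pi z}*\phi*\mathfrak m,$$
where the Beurling transform $\mathcal S$ is an isometry of $L^2$. Also $|\nabla Z|\lesssim|\mathfrak m|*(1+|z|)^{-2}$.

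Now let $e$ be $1/R$ plus the convolution of $(1+|x-y|)^{-2}$ with the measure
$$\sum_{x\in X}\delta(x)^2\delta_x+\sum_rV_r^2+\sum_{\text{charts}}\big(|\mathfrak m|+|\mathcal SZ_1|^2\big),$$
where each term of the last sum is restricted to its chart. The kernel has integral $O(\log N)$, and its convolution square is at most $O(\log N)$ times itself. All claims follow.
\end{proof}

\begin{lemma}\label{lcomm}
Let $0\le w\lesssim1$ satisfy $w(x)\asymp w(y)$ for $|x-y|\le1$. Let $v:M\to\R^3$ be bounded and slowly varying, with
$$|\nabla v|\lesssim w,\qquad|v(x)-v(y)|\lesssim(w(x)+w(y))|x-y|.$$
For $|t|\le1$ and $\Phi=\mathrm{id}+tv$ we have
$$B(\Phi_\#\nu)-B(\nu)\lss|t|\Big(1+\int we\Big).$$
Moreover, $|\nabla k*\Phi_\#\nu|\lss\sqrt{e(x)}$ at all points of $\R^3$ within $L^{10}$ of $x\in M$.
\end{lemma}
\begin{proof}
Let $K_r(x,y)=k_r(\Phi x-\Phi y)-k_r(x-y)$. The kernel $K_r/t$ is slowly varying. By \eqref{kr},
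$$|K_r|+r|\nabla_xK_r|+r|\nabla_yK_r|+r^2|\nabla_x\nabla_yK_r|\lss|t|\,r^{-s}\,\frac{w(x)+w(y)}{(1+|x-y|/r)^{9}}.$$
By Cauchy--Schwarz and (ii), $r^{-2}\int V_r(y)(1+|x-y|/r)^{-9}dy\lesssim\sqrt{e(x)}$. Use the decomposition behind \eqref{test} in both variables. Since $s+2\alpha=2$, we get
$$\iint K_r\,d\nu\,d\nu\lss|t|\Big(1+\int wV_r\sqrt e\Big)\lss|t|\Big(1+\int we\Big).$$
In the same way, \eqref{test} bounds $\nabla k_r*\Phi_\#\nu$ by $\tO(r^{\alpha-1}\sqrt{e(x)})$. It remains to sum over the $O(\log N)$ values of $r$.
\end{proof}

\subsection{Sliding along a row.} Fix $\theta=L^{-C_0}$. Call $x\in X$ \emph{good} if $e(x)\le\theta$, and \emph{very good} if $e(x)\le\theta^2$. We take $C_0$ so large that the errors $\tO(\sqrt\theta)$ in the geometric estimates below are $o(1)$. The exponents in those estimates do not depend on $C_0$.

Within distance $L^{10}$ of a good site $x$, the set $X$ is a lattice patch up to $\tO(\sqrt{e(x)})$. Within that distance of a very good site, all sites are good. At a site that is not very good we have $1\lss e$, so there are $\tO(R)$ such sites.

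Let $W=F-F(\Lambda)-\ell_F$. At a good site, Lemma \ref{llin} gives
$$W(x)\lss e(x),\qquad\ff_{xy}:=\nabla_yW(x)\lss\sqrt{e(x)},\qquad\sum_y\ff_{xy}=0,$$
and the second and third derivatives of $W$ are $\lss1$. Since $F^\bullet=0$,
\begin{equation}\label{UW}
U=\sum_{x\text{ good}}W(x)+U_0.
\end{equation}
Apart from a constant, $U_0$ is a sum of functions of distances $|y-z|$ with derivatives $\lss1$. The points $y,z$ lie within $O(L^3)$ of a site that is not good. We keep the set of good sites fixed when we differentiate \eqref{UW}.

Let $x$ be very good and let $b$ be the vector from $x$ to a neighbor. Label the nearby sites as $x_{i,j}$, where $x_{0,0}=x$, $x_{1,0}=x+b$, and $x_{0,1}$ is the next neighbor counterclockwise. Let $j(y)$ denote the second label of $y$. The shear force across the row at $x$ is
$$\Pi(x,b)=\sum_{|j|\le L^4}\ \sum_{j(y)\ge1}\ff_{x_{0,j}\,y}\cdot b\lss\sqrt{e(x)}.$$
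A \emph{row segment} is a sequence of sites $x_0,\dots,x_m$ such that $x_{i-1}$ and $x_{i+1}$ are opposite neighbors of $x_i$. We write $b_i=x_{i+1}-x_i$, continuing the row by one step if $i=m$, and $e_i=e(x_i)$.

\begin{proposition}\label{p2}
If a row segment satisfies $\sum_ie_i\le\theta^2$, then $\sum_i\Pi(x_i,b_i)\lss1$.
\end{proposition}
\begin{proof}
We may assume $m\ge L^9$. Since $e\ge1/R$, we have $m\le\theta^2R$, and we can work in one chart. Let $z_i$ be the coordinate of $x_i$, let $\hat b_i=z_{i+1}-z_i$, and let $\Gamma$ be the polygon through the $z_i$. Consecutive $\hat b_i$ are close. So Lemma \ref{lcontrol}(iii) gives, with one branch of $\bar b_i=Z(x_i)^{-1/6}$,
\begin{equation}\label{bv}
\hat b_i=\bar b_i+\tO(\sqrt{e_i}),\qquad\bar b_{i+1}-\bar b_i\lss e_i.
\end{equation}
In particular, $\Gamma$ is a graph with slope $o(1)$. We use the weight
$$w(x)=\sum_i(1+|x-x_i|)^{-2},\qquad\text{for which}\quad w\lesssim1\quad\text{and}\quad\int we\lss1.$$
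Put $d=L^2+\dist(\cdot,\Gamma)$. Within distance $O(m)$ of $\Gamma$ we have $w\gtrsim1/d$.

\emph{Step 1: a row coordinate.} Let $d_0$ be the distance to the two ends of $\Gamma$. Choose a cutoff $\chi$ with $\chi=1$ where $d\le d_0/20$, $\chi=0$ where $d\ge d_0/10$, and $|\nabla^j\chi|\lesssim d^{-j}$. Cover its support by disks $D$ of bounded overlap whose radius $r_D$ is $d/100$ at the center. Let $\chi_D$ be a partition of unity with $|\nabla^j\chi_D|\lesssim r_D^{-j}$.

Given $D$, let $z_i$ be the vertex closest to its center and let $n=\lceil r_D\rceil$. The choice of $\chi$ ensures $i+n\le m$. Define
$$\xi_D(z)=\omega(z_i)\,\frac{z_{i+n}-z_i}n\wedge(z-z_i),\qquad\xi=\sum_D\chi_D\xi_D,$$
and
$$\beta_D=\sum_{|l-i|\le Cr_D}e_l+\Big(\frac1{r_D}\sum_{|l-i|\le Cr_D}e_l\Big)^{1/2}.$$
Note that $r_D/R\lesssim\beta_D\lesssim\theta$. By \eqref{bv}, the average of $|\hat b_l-\bar b_i|$ over $|l-i|\le Cr_D$ is $\lss\beta_D$. The affine functions of overlapping disks therefore differ by $\tO(\beta_Dr_D)$ on $D$. Hence
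\begin{equation}\label{xi}
|\nabla^j(\xi-\xi_D)|\lesssim_jL^C\beta_Dr_D^{1-j}\qquad\text{on }D.
\end{equation}
Each index $l$ occurs for boundedly many disks of each dyadic size. Consequently
\begin{equation}\label{beta}
\sum_D\beta_D^2\lss1.
\end{equation}
On the support of $\chi$ we have $|\xi|\lesssim d$, and $|\xi|\gtrsim d$ when $d\ge CL^2$.

\emph{Step 2: two flows.} Let $\chi_0$ be smooth and zero on $(-\infty,-1/4]$, with $\chi_0(t)+\chi_0(-t)=1$. Let $\zeta$ and $\tilde\zeta$ vanish near $-\infty$ and satisfy
$$\zeta'(t)=\chi_0(t-\tfrac12),\qquad\tilde\zeta'(t)=\chi_0\big((t-\tfrac12)/L^2\big).$$
By symmetry, $\zeta=\tilde\zeta$ for $|t|\ge L^2$, and
\begin{equation}\label{sym}
\sum_{j\in\mathbb{Z}}(\zeta'(j)-\tilde\zeta'(j))=0.
\end{equation}
Let $u$ and $\tilde u$ be the vector fields $\omega^{-1}(\partial_2H,-\partial_1H)$ for $H=\chi\zeta(\xi)$ and $H=\chi\tilde\zeta(\xi)$. Their flows $\Psi_t$ and $\tilde\Psi_t$ preserve area.

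Both fields are bounded, have bounded Lipschitz constant, and are supported within $O(m)$ of $\Gamma$. So $\Psi_tX$ is separated for $|t|\le1$. They agree outside an $O(L^2)$-neighborhood of $\Gamma$, and $|\nabla^j\tilde u|\lesssim d^{-j}$. Redefine $\beta_D=1$ for the disks on which $\chi$ is not constant. There are boundedly many of these of each dyadic size, so \eqref{beta} remains true. By \eqref{xi},
\begin{equation}\label{far}
\nabla^ju\lss\beta_Dr_D^{-j}\qquad\text{on }D,\text{ if }r_D\ge L^3\text{ and }j=1,2.
\end{equation}

Extend the labels $x_{i,j}$ along $\Gamma$, with $x_{i,0}=x_i$. Let $|j|\le2L^4$ and $L^6\le i\le m-L^6$. Near $x_{i,j}$ we have $\chi=1$ and $\beta_D\lss\sqrt{e_i}$. Since $\Lambda$ has covolume one, $\xi(x_{i,j})=j+\tO(\sqrt{e_i})$. The vector field generated by $\xi$ is $b_i+\tO(\sqrt{e_i})$ there. Hence, for $|t|\le1$,
\begin{equation}\label{slide}
\begin{aligned}
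\Psi_tx_{i,j}&=x_{i,j}+t\zeta'(j)b_i+\tO(|t|\sqrt{e_i}),\\
\tilde\Psi_tx_{i,j}&=x_{i,j}+t\tilde\zeta'(j)b_i+\tO(|t|\sqrt{e_i}).
\end{aligned}
\end{equation}
We have $\zeta'(j)=1$ for $j\ge1$ and $\zeta'(j)=0$ for $j\le0$. So $\Psi_{\pm1}$ slides the rows on one side of $\Gamma$ by one step.

\emph{Step 3: the long-range energy.} We claim that
\begin{equation}\label{long}
B\big((\Psi_t)_\#\nu\big)-B(\nu)\lss|t|\qquad(|t|\le1).
\end{equation}
For $\tilde\Psi_t$ this follows from Lemma \ref{lcomm} with $v=(\tilde\Psi_t-\mathrm{id})/t$. Indeed, $v$ is bounded, $|\nabla v|\lesssim1/d$, and $w\gtrsim1/d$ on its support.

The difference $\gamma_t=(\Psi_t)_\#\nu-(\tilde\Psi_t)_\#\nu$ comes only from sites within $O(L^2)$ of $\Gamma$. Let $\varphi$ be slowly varying on $\R^3$, and let $M_i$ be the supremum of $|\nabla\varphi|$ on $B(x_i,L^8)$. Put $a_i=\sqrt{e_i}+1_{i\in\{0,m\}}$. We show that
\begin{equation}\label{gamma}
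\langle\gamma_t,\varphi\rangle\lss|t|\sum_ia_iM_i+|t|\cdot\text{negligible}.
\end{equation}
The sites within $O(L^6)$ of the ends satisfy this trivially. For the others we use Lagrange interpolation at the integers $|l|\le n$, with $n=n(\varepsilon)$ large. For $|c|\le1$,
$$\varphi(x_{i,j}+cb_i)-\varphi(x_{i,j})=\sum_{l\ne0}p_l(c)\big(\varphi(x_{i,j}+lb_i)-\varphi(x_{i,j})\big)+|c|\cdot\text{negligible},$$
where $p_l(c)=O(|c|)$ and $\sum lp_l(c)=c$. Replacing $x_{i,j}+lb_i$ by $x_{i+l,j}$ costs $\tO(|c|\sqrt{e_i}M_i)$. The sum over $i$ then telescopes to
$$c\,(\varphi(x_m)-\varphi(x_0))+\tO\big(|c|(M_0+M_m)\big).$$
Apply this with $c=t\zeta'(j)$ and $c=t\tilde\zeta'(j)$, and use \eqref{slide}. By \eqref{sym}, the main terms cancel in the sum over $j$. This proves \eqref{gamma}.

Now $\sum a_i^2\lesssim1$ and $|\nabla^2k(z)|\lss(1+|z|)^{-2}$. By \eqref{gamma} and the last statement of Lemma \ref{lcomm},
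$$\langle\gamma_t,k*(\tilde\Psi_t)_\#\nu\rangle\lss|t|\sum_ia_i\sqrt{e_i}\lss|t|.$$
Applying \eqref{gamma} in both variables gives
$$B(\gamma_t)\lss t^2\sum_{i,l}\frac{a_ia_l}{(1+|i-l|)^2}\lss t^2.$$
This proves \eqref{long}.

\emph{Step 4: the short-range energy.} Let a dot denote the derivative along $\Psi_t$ at $t=0$. We claim that
\begin{equation}\label{short}
U(\Psi_{\pm1}X)-U(X)\mp\dot U=\mp\sum_i\Pi(x_i,b_i)+\tO(1).
\end{equation}
We expand $U(\Psi_{\pm1}X)$ as in \eqref{UW}, using the images of the good sites. Labels are carried along by the flow, except in the strip $|j|\le L^4$, $L^7\le i\le m-L^7$. There the image of $x_{i,j}$ gets the label $(i\pm1,j)$ if $j\ge1$. Away from the ends of $\Gamma$ the new labels are consistent, so the linear terms cancel as before. There are four kinds of terms.

(a) The terms within $O(L^7)$ of the ends contribute $\tO(1)$.

(b) The terms of $U_0$ are at distance $\gtrsim L^{10}$ from $\Gamma$, where $|\nabla u|\lesssim w$. Their change and their derivative are $\lss\sum_{x\text{ not good}}w(x)\lss\int we\lss1$.

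(c) Let $x$ be good, outside the strip and away from the ends. Its distance to $\Gamma$ is $\gtrsim L^4$. Since $W$ is invariant under translations and $\nabla W\lss\sqrt e$, Taylor's formula gives
$$W(\Psi_{\pm1}x)-W(x)\mp\dot W(x)\lss\sup_{B(x,CL^3)}\big(|\nabla u|^2+\sqrt{e(x)}\,|\nabla^2u|\big).$$
By \eqref{far} and \eqref{beta}, the sum of these terms is
$$\lss\sum_D\Big(\beta_D^2+\frac{\beta_D}{r_D^2}\int_D\sqrt e\Big)\lss\sum_D\beta_D^2+\int we\lss1.$$

(d) Let $x=x_{i,j}$ lie in the strip. By \eqref{slide}, its relabelled patch is again within $\tO(\sqrt{e_i})$ of a lattice. So both $W(x)$ and $W(\Psi_{\pm1}x)$ are $\lss e_i$. On the other hand,
$$\dot W(x)=\sum_y\ff_{xy}\cdot u(y)=\sum_{j(y)\ge1}\ff_{xy}\cdot b_i+\tO(e_i).$$
Summing over the strip gives \eqref{short}.

\emph{Step 5: minimality.} Since $X$ is a critical point, \eqref{split} and \eqref{long} give $\dot U\lss1$. Hence
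$$0\le\cE(\Psi_{\pm1}X)-\cE(X)=\mp\sum_i\Pi(x_i,b_i)+\tO(1)$$
for both signs.
\end{proof}

\subsection{Proof of the Theorems.}\label{sfinal} The stress at a good site is the matrix
$$S(x)=\sum_y\ff_{xy}\otimes(y-x)\lss\sqrt{e(x)}.$$
It is symmetric because $W$ is invariant under rotations. For a function or matrix field $T$ on $M$ put
$$\|T\|_*=R\|T\|_\infty+\sum_{x\in X}\sup_{B(x,L^{10})}|\nabla T|.$$

\begin{lemma}\label{lstress}
If $T$ is a smooth tangential symmetric traceless field, then
$$\sum_{x\text{ good}}S(x):T(x)\lss\|T\|_*.$$
There is also a constant $\kappa'\lss1$ such that, for all slowly varying $\psi$,
$$\sum_{x\text{ good}}\psi(x)\tr S(x)=\kappa'\int\psi\,(G_{\tau_0}*\nu)+\tO(1+\|\psi\|_*).$$
\end{lemma}
\begin{proof}
Let $b^\perp$ be the cross product of the unit normal at $x$ with $b$. Set
$$\phi(x,b)=\frac2{3a^4}\,T(x):(b\otimes b^\perp).$$
For a regular hexagon, $\sum_b\phi(x,b)\,b\otimes b^\perp=T(x)$. We evaluate the sum $\Sigma=\sum\phi(x,b)\Pi(x,b)$, over all very good $x$ and their six edges $b$, in two ways.

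These oriented edges split into maximal rows. A row can end only next to a site that is not very good. Cut the rows greedily into segments with $\sum e_i\le\theta^2$. Two consecutive segments together exceed this bound. So does a closed row, since a segment satisfying it is a graph. As $\sum_Xe\lss R$, there are $\tO(R)$ segments. On each of them, \eqref{bv} gives
$$\phi(x_i,b_i)=\bar\phi_i+\tO(\sqrt{e_i}\|T\|_\infty),\qquad\bar\phi_{i+1}-\bar\phi_i\lss e_i\|T\|_\infty+\sup_{B(x_i,2)}|\nabla T|.$$
The error term contributes $\tO(\|T\|_\infty\sum e_i)$. For $\sum\bar\phi_i\Pi(x_i,b_i)$ we sum by parts and apply Proposition \ref{p2} to every initial subsegment. Adding over all segments yields $\Sigma\lss\|T\|_*$.

Next, sort the terms of $\Sigma$ by the site $x'=x_{0,j}$ and its edge $b'$ parallel to $b$. We may replace $(x,b)$ by $(x',b')$ in $\phi$ and in the scalar product. The total error is $\tO(\|T\|_*)$, because $\ff\lss\sqrt e$ and $b'-b\lss\sqrt e$. The sites within $O(L^4)$ of a site that is not very good contribute no more than that. For any other $x'$, let $j'(y)$ be the row label of $y$ relative to $(x',b')$. The term $\ff_{x'y}\cdot b'$ occurs for those $|j|\le L^4$ with $j'(y)+j\ge1$, that is, $\lfloor L^4\rfloor+j'(y)$ times. Since $\sum_y\ff_{x'y}=0$ and $j'(y)=b'^\perp\cdot(y-x')+\tO(\sqrt{e(x')})$, these terms add up to
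$$S(x'):(b'\otimes b'^\perp)+\tO(e(x')).$$
Summing over $b'$ and $x'$ gives $\Sigma=\sum S:T+\tO(\|T\|_*)$. This proves the first claim.

For the second, note that $\tr S$ is a site function that vanishes at $\Lambda$. So is $F_0(x)=\sum_{y\ne x}G_{\tau_0}(x-y)-\Theta_{\tau_0}$, after truncation. Up to negligible errors, $F_0(x)=(G_{\tau_0}*\nu)(x)$ and $F_0^\bullet=-1/\tau_0$. Choose $\kappa'$ with $(\tr S-\kappa'F_0)^\bullet=0$. By Lemma \ref{llin}, $\tr S-\kappa'F_0$ is $\tO(e)$ plus a linear form whose coefficients on each edge sum to zero. Hence
$$\sum_{x\text{ good}}\psi\,(\tr S-\kappa'F_0)\lss\|\psi\|_*.$$
The remaining sites contribute $\tO(R\|\psi\|_\infty)$ to $\sum_X\psi\,(G_{\tau_0}*\nu)$. Finally, up to a negligible error, this sum differs from the integral by
$$\langle\nu,\psi\,(G_{\tau_0}*\nu)\rangle\lss\|\psi\|_\infty\|P_{1/L}\nu\|_2^2\lss R\|\psi\|_\infty.\qedhere$$
\end{proof}

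\begin{proof}[Proof of Theorems \ref{t1} and \ref{t2}]
For $n=1,2,4,\dots$ put $\lambda=n/R$, and let $\nu^\lambda$ be the part of $\nu$ with degrees in $[n,2n)$. Suppose first that $\lambda\le L^{-C_1}$, with $C_1=C_1(s)$ large, and that $\nu^\lambda\ne0$. Put
$$\psi=\nu^\lambda/\|\nu^\lambda\|_2,\qquad v=\nabla\Delta^{-1}\psi.$$
These are slowly varying. Bernstein's inequality gives $\|\nabla^jv\|_\infty\lesssim\lambda^j$ and $\|\nabla^jv\|_2\lesssim\lambda^{j-1}$. By Cauchy--Schwarz and the local Sobolev inequality,
$$\|\nabla v\|_*+\|\psi\|_*\lss R\lambda.$$

We differentiate \eqref{split} in the direction $v$. Let $T$ be the traceless symmetric part of the covariant derivative of $v$, and expand $v(y)-v(x)$ to first order in \eqref{UW}. The normal components of $S$ are $\tO(1/R)$, and $U_0$ contributes $\tO(R\|\nabla v\|_\infty)$. By Lemma \ref{lstress}, the derivative of $U$ is
$$\sum_{x\text{ good}}\Big(S:T+\frac12\psi\tr S\Big)+\tO(R\lambda)=\frac{\kappa'}2\int\psi\,(G_{\tau_0}*\nu)+\tO(R\lambda).$$
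With $h=k*\nu$, the derivative of $B$ is
$$2\sum_{x\in X}v(x)\cdot\nabla h(x)=2\langle\nu,v\cdot\nabla h\rangle-2\int\psi h.$$
The first term on the right is the derivative of $B((\mathrm{id}+tv)_\#\nu)$ at $t=0$. Lemma \ref{lcomm} with $w=\lambda$ bounds it by $\tO(R\lambda)$. Since $X$ is a critical point, we conclude that
$$\int\psi\cdot\Big(2k-\frac{\kappa'}2G_{\tau_0}\Big)*\nu\lss R\lambda.$$
Integrate the lower bound on the multipliers of $G_\tau$ over $\tau\asymp\lambda^2$. It shows that the multipliers of the kernel in brackets, on degrees in $[n,2n)$, are at least $c\lambda^{-2\alpha}-\tO(1)$. This is $\gtrsim\lambda^{-2\alpha}$ if $C_1$ is large. Hence
\begin{equation}\label{key}
\|\nu^\lambda\|_2\lss R\lambda^{1+2\alpha}=R\lambda^{3-s}.
\end{equation}

Now let $1<\sigma<3-s$. By \eqref{wce}, we must bound $N^{-1}\sum_\lambda\lambda^{-2\sigma}\|\nu^\lambda\|_2^2$ by a constant. There are three ranges.
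\begin{itemize}
\item By \eqref{key}, the terms with $\lambda\le N^{-1/20}$ contribute $\lesssim L^CN^{-(3-s-\sigma)/10}$.
\item By Proposition \ref{p1}, the terms with $N^{-1/20}<\lambda\le1/2$ contribute
$$\lesssim L^CN^{3/10-1/2}+\sum_{\lambda\le1}\lambda^{-2\sigma}e^{-c/\lambda^2}.$$
\item For $\tau\ge1$, separation gives $I_\tau\lesssim N$. By \eqref{mult}, the terms with $\lambda>1/2$ contribute $\lesssim\sum\lambda^{2-2\sigma}$.
\end{itemize}
The exponents $C$ do not depend on $\varepsilon$. So all three contributions are bounded once $\varepsilon$ is small in terms of $s$ and $\sigma$. The finitely many small values of $N$ only affect the constant.
\end{proof}

\subsection{Proof of the Corollary.} Let $s=0$. Spread the mass of each good site uniformly over its Voronoi cell, and that of every other site uniformly over a cap of radius $1$. Call the resulting density $\varrho$. A good cell is a regular hexagon of area $1$ up to $\tO(\sqrt e)$, and such a hexagon has second moment $5/(18\sqrt3)$. Since $\sum_X\sqrt e\lss N^{3/4}$, the quadratic cost of this step is
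$$N\Big(\frac5{18\sqrt3}+o(1)\Big).$$
For the same reason the other cells have total area $\lss N^{3/4}$. As $\varrho$ is bounded, $\|\varrho-1\|_2^2\lss N^{3/4}$.

Let $\varphi$ have mean zero and $\|\nabla\varphi\|_2=1$, and put $\varphi_1=P_{1/L}\varphi$. Then
$$\langle\varrho-1,\varphi-\varphi_1\rangle\lss N^{3/8},\qquad\langle\nu,\varphi_1\rangle\lss\sqrt R,$$
the second bound by Proposition \ref{p1}. The mass of each site has its barycenter within $\tO(\sqrt{e(x)})$ of $x$. Taylor's formula and the local Sobolev inequality give
$$\Big|\Big\langle\varrho-\sum_{x\in X}\delta_x,\varphi_1\Big\rangle\Big|\lesssim L^C\sqrt R+\sqrt N/L.$$
Thus $\|\varrho-1\|_{\dot H^{-1}}=o(\sqrt N)$. Peyre's inequality \cite{peyre} states that $W_2(\varrho\,dx,dx)\le2\|\varrho-1\|_{\dot H^{-1}}$. The triangle inequality now gives the upper bound, after dividing by $NR^2$ to return to probability measures on the unit sphere. The lower bound is Fejes T\'oth's \cite{ft}. \qed

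\end{document}
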